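\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Inequivalent birational embeddings: divisors of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{con}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\varphi}
\newcommand{\Fb}{\overline{F}}
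\newcommand{\rat}{\dashrightarrow}

\begin{document}

\begin{abstract}
Mella and Polastri proved that a variety of dimension at most $14$
has infinitely many Cremona inequivalent models as a hypersurface,
and expected the same in all dimensions. We prove this in every
dimension $k\geq1$ and over every field. Cremona rigid models exist
in each large degree $d$ divisible by the index, and they depend on
at least $\varepsilon d^k$ moduli. In characteristic zero this order
of growth is optimal. Then we show that the degree beyond which
general projections of smooth $k$-folds are always Cremona rigid is
$2^{\sqrt k+O(k^{1/4})}$.
\end{abstract}

\maketitle

\section*{Introduction}
A variety $X$ of dimension $k$ has many birational models in $\P^n$,
and one would like to know how many are left once the Cremona group
is allowed to act. For $n\geq k+2$ only one is left, \cite{MP1},
see also \cite{Me2}. For $n=k+1$ Mella and Polastri proved that
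there are infinitely many, provided that $k\leq14$ and the ground
field is algebraically closed of characteristic zero,
\cite[Theorem 2.1]{MP2}. They expected the bound on $k$ to be
unnecessary. Further work has dealt with special divisors, such as
plane curves, \cite{CC}, cones, \cite{Me1}, and rational surfaces,
\cite{Me3}. We know of no earlier result that removes the bound.

In Theorem \ref{th:main} we confirm their expectation for every
$k\geq 1$ and over any field, finite and imperfect ones included.
The models we find are Cremona rigid, that is, every non linear
Cremona transformation raises their degree. They exist in every
large degree $d$ divisible by the index of $X$, and their Cremona
classes depend on at least $\varepsilon d^k$ parameters. Proposition
\ref{pro:sharp} shows that both statements are sharp. No
hypersurface model exists in the other degrees, and in
characteristic zero all the models of degree $d$ depend on $O(d^k)$
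parameters. The construction is explicit. We put $X$ in
$\P^k\times\P^1$, twist it by a de Jonqui\`eres map, and send it to
$\P^{k+1}$ by multiplying binary forms. The twist makes the degree
large and creates the moduli, while the multiplicities stay bounded.

Next we go back to the method of \cite{MP2}. There Mather's theory
is used to see that, for $k\leq14$, the general projection of a
smooth $k$-fold of degree at least $(k+1)(k+2)$ has minimal degree
in its Cremona class. In Theorem \ref{th:proj} we prove that a
threshold depending only on $k$ exists in all dimensions, and that
it equals $2^{\sqrt k+O(k^{1/4})}$. Lazarsfeld showed that general
projections can have points of multiplicity about $2^{\sqrt k}$,
\cite[\S7.2]{Laz}, but such points do not by themselves provide a
Cremona transformation. We construct transformations that lower the
degree, starting from diagonal intersections of quadrics.

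\section{Notations and preliminaries}
Let $F$ be a field, with algebraic closure $\Fb$. Varieties and
hypersurfaces are projective and geometrically integral. The
\emph{index} of a variety is the greatest common divisor of the
degrees of the closed points of its smooth locus. It is $1$ if $F$
is algebraically closed and, by the Lang--Weil estimates, if $F$ is
finite. For a hypersurface $D$ we write $\mult D$ for the largest
multiplicity of $D$ at a point over $\Fb$.

\begin{definition}
Hypersurfaces $D,D'\subset\P^n$ are \emph{Cremona equivalent} if
$\Phi_*D=D'$ for some birational map $\Phi:\P^n\rat\P^n$. We set
$\Phi_*D=0$ when $\Phi$ contracts $D$. We call $D$ \emph{Cremona
rigid} if $\deg\Phi_*D>\deg D$ for every non linear $\Phi$ defined
over $\Fb$.
\end{definition}

\begin{remark}\label{rem:linear}
A Cremona equivalence between two Cremona rigid hypersurfaces is
linear, since otherwise each degree would exceed the other.
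\end{remark}

Rigidity is detected by a Noether--Fano inequality. The following
is a quantitative form of \cite[Lemma 2.2]{MP2}, valid in any
characteristic.

\begin{lemma}\label{lem:NF}
Let $D\subset\P^n$ be a hypersurface of degree $d$, with $n\geq 2$,
and let $\mu=\mult D$. If the inverse of the Cremona transformation
$\Phi$ has degree $h$, then
$$\deg\Phi_*D\geq d+(h-1)(d-(n+1)\mu).$$
In particular $D$ is Cremona rigid if $d>(n+1)\mu$.
\end{lemma}

\begin{proof}
We work over $\Fb$. Let $W$ be the normalised graph of $\Phi$, with
projections $p$ to the source and $q$ to the target. Write
$$K_W=p^*K_{\P^n}+\sum k_EE,\qquad p^*D=D_W+\sum v_EE,$$
where $E$ runs over the $p$-exceptional divisors. Then
$v_E\leq\mu k_E$. Indeed $E$ is reached by blowing up its centre
finitely many times, \cite[Lemma 2.45]{KM}. At each step we restrict
to an open set where the centre is smooth and the strict transform
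of $D$ is equimultiple along it. Such a blow up does not increase
the multiplicities of the strict transform. Its exceptional divisor
has coefficient at most $\mu$ in the pull back of the previous
strict transform, and at least $1$ in the relative canonical
divisor. The inequality follows by induction.

A general line of the target lies in the open set over which $q$ is
an isomorphism. Let $C\subset W$ be its preimage. Then
$K_W\cdot C=-(n+1)$, $p^*\O(1)\cdot C=h$ and $E\cdot C\geq0$.
Hence $\sum k_EE\cdot C=(n+1)(h-1)$ and
\[\deg\Phi_*D=D_W\cdot C\geq dh-\mu(n+1)(h-1).\qedhere\]
\end{proof}

We denote by $e(I)$ the Samuel multiplicity of an ideal of finite
colength. If $\pi:Y\to D$ is a finite birational morphism of
varieties over $\Fb$, then by \cite[Ch.~VIII, \S10]{ZS}
\begin{equation}\label{eq:mult}
\mult_yD=\sum_{x\in\pi^{-1}(y)}e(\m_y\O_{Y,x}).
\end{equation}

\section{Existence results}
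Our main result is the following.

\begin{theorem}\label{th:main}
Let $X$ be a variety of dimension $k\geq1$ and index $\iota$ over
an arbitrary field $F$. There are positive constants $\varepsilon$,
$\mu$ and $d_0$, depending on $X$, such that for every multiple
$d\geq d_0$ of $\iota$:
\begin{itemize}
\item[i)] $X$ is birational over $F$ to a Cremona rigid
hypersurface $D\subset\P^{k+1}$ of degree $d$, with
$\mult D\leq\mu$;
\item[ii)] over $\Fb$ such hypersurfaces fill a locally closed
subset of $|\O_{\P^{k+1}}(d)|$ of dimension at least
$\varepsilon d^k$;
\item[iii)] if $F$ has $q$ elements, the hypersurfaces in {\rm i)}
lie in at least $q^{\varepsilon d^k}$ Cremona classes over $F$.
\end{itemize}
In particular $X$ has infinitely many birational embeddings in
$\P^{k+1}$ that are pairwise non Cremona equivalent, even over
$\Fb$.
\end{theorem}

By Remark \ref{rem:linear} a Cremona class meets the family in ii)
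in a subset of dimension less than $(k+2)^2$. To prove the theorem
we use the following construction.

\begin{con}\label{con:twist}
Regard $\P^j$ as the space of binary forms of degree $j$, and let
$$\psi:\P^k\times\P^1\to\P^{k+1},\qquad (x,u)\mapsto xu,$$
be the multiplication. It is finite and flat of degree $k+1$, and
$\psi^*\O(1)=\O(1,1)$. Its differential is induced by
$(\dot x,\dot u)\mapsto\dot xu+x\dot u$. Hence $\psi$ is \'etale
outside the divisor $\{u\mbox{ divides }x\}$, which has bidegree
$(1,k)$.

A \emph{presentation of $X$ of type $(a,b)$} is a geometrically
irreducible form
$$G(x;u_0,u_1)=\sum_{i=0}^bG_i(x)u_0^{b-i}u_1^i$$
over $F$, of bidegree $(a,b)$, with $b\geq1$ and $G_0G_b\neq0$,
whose zero locus in $\P^k\times\P^1$ is birational to $X$ over $F$.
Given $G$, fix $m>a+b$ and forms $f,g$ of degree $m$ on $\P^k$ such
that $f$ vanishes to order at most $2$ at every point, and
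\begin{equation}\label{eq:coprime}
\gcd(f,G_b)=\gcd(g,fG_0)=1.
\end{equation}
We set
$$X_g=\{G(x;f(x)u_0,g(x)u_1)=0\}\subset\P^k\times\P^1,\qquad
D_g=\psi(X_g).$$
\end{con}

\begin{lemma}\label{lem:twist}
The hypersurface $D_g$ is birational to $X$ over any extension of
$F$ on which $f$ and $g$ are defined, and
$$\deg D_g=k(a+bm)+b,\qquad \mult D_g\leq(k+1)^k(a+3b).$$
For fixed $f$, at most $(k+1)b$ forms $g$ give the same
hypersurface.
\end{lemma}

\begin{proof}
All maps below are defined over the field in question, so we may
check their properties over $\Fb$. The equation of $X_g$ has
coefficients $G_if^{b-i}g^i$. By (\ref{eq:coprime}) a common prime
factor of these divides neither $f$ nor $g$. It would then divide
all the $G_i$, which is impossible. The equation is irreducible over
the function field of $\P^k$, because $G$ is. Hence $X_g$ is
integral of bidegree $(a+bm,b)$, and $(x,u)\mapsto(x,(fu_0:gu_1))$
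maps it birationally onto $\{G=0\}$.

\begin{claim}
The map $\psi_{|X_g}$ is generically injective.
\end{claim}

\begin{proof}[Proof of the Claim]
Two distinct points with the same image under $\psi$ have the form
$(x'r,u)$ and $(x'u,r)$, with $x'\in\P^{k-1}$ and $r,u\in\P^1$.
Assume that the claim fails. Then some irreducible component of
$$\{(x',r,u)\ |\ (x'r,u)\in X_g,\ (x'u,r)\in X_g\}$$
is mapped onto $X_g$ by $(x'r,u)$. Since $X_g$ maps onto $\P^k$,
and the multiplication $\P^{k-1}\times\P^1\to\P^k$ is finite, this
component is mapped onto $\P^{k-1}\times\P^1$ by $(x',r)$. So its
fibre over a general $x'$ contains an irreducible curve
$C\subset\P^1\times\P^1$ on which $r$ is not constant.

Again by finiteness, the line $\{x'r\ |\ r\in\P^1\}$ misses
$\{f=g=0\}$ and is not contained in $\{fgG_0G_b=0\}$. Thus
$\f=(g/f)(x'r)$ is a rational function of $r$ of degree $m$, and it
has degree at least $m$ on $C$. Moreover the function $u=u_1/u_0$
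is not identically $0$ or $\infty$ on $C$. The condition
$(x'u,r)\in X_g$ is a non zero equation of degree $b$ in $r$.
Therefore $u$ has degree at most $b$ on $C$. Let $w=u\f$. Then
$(r,w)$ maps $C$ birationally onto a component of the curve
$G(x'r;1,w)=0$, whose equation has degree $a$ in $r$. Therefore $w$
has degree at most $a$ on $C$. From $\f=w/u$ we get $m\leq a+b$,
a contradiction.
\end{proof}

Since $a+bm>1$, the map $\psi$ is \'etale at a general point of
$X_g$. Hence $X_g\to D_g$ is birational, and
$$\deg D_g=\O(a+bm,b)\cdot\O(1,1)^k=k(a+bm)+b.$$

Let $z=(x,u)\in X_g$ and let $t$ be an affine coordinate on $\P^1$
centred at $u$. The equation of $X_g$ becomes $\sum_{j=0}^bc_jt^j$,
and $G_0f^b$ is a linear combination of the $c_j$. So
$$\mult_zX_g=\min_j(j+\ord_xc_j)\leq b+\ord_x(G_0f^b)\leq a+3b.$$
Let $y=\psi(z)$ and let $\lambda_z$ be the length of $\psi^{-1}(y)$
at $z$. Then $\m_z^{\lambda_z}\subset\m_y\O_{X_g,z}$, and
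$e(\m_y\O_{X_g,z})\leq\lambda_z^k\mult_zX_g$. The lengths add up to
$k+1$ along a fibre, so (\ref{eq:mult}) gives the bound on
$\mult D_g$.

Finally $X_g$ is one of the at most $k+1$ components of
$\psi^{-1}(D_g)$. It determines the ratio $G_bg^b/(G_0f^b)$, and
hence $g$ up to a $b$-th root of unity.
\end{proof}

One presentation already gives rigid models in an arithmetic
progression of degrees. To reach all degrees we need several.

\begin{lemma}\label{lem:degrees}
There is a finite set of presentations of $X$, each with $G_b$ a
monomial, such that every multiple of $\iota$ equals $k(a+bm)+b$
for the type $(a,b)$ of one of them and some $m\in\Z$.
\end{lemma}

\begin{proof}
Let $K=F(X)$. We first arrange the class of $b$ modulo $k\iota$.
Choose distinct closed points $p_0,\ldots,p_s$ in the smooth locus,
of degrees $\delta_i$, such that the residue field $\kappa(p_0)$ is
separable over $F$ and $\gcd(\delta_1,\ldots,\delta_s)=\iota$. They
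lie in an affine open set. By the Chinese remainder theorem there
are $t_0,\ldots,t_{k-1}\in K$ that form a regular system of
parameters at every $p_i$. Put $x_j=t_j/t_0$ for $1\leq j<k$, and
$F'=F(x_1,\ldots,x_{k-1})$. The order of vanishing $v_i$ at $p_i$ is
a discrete valuation. Its residue field is purely transcendental
over $\kappa(p_i)$, with the residues of $x_1,\ldots,x_{k-1}$ as
independent generators. Hence $K/F'$ is a function field in one
variable, and $v_i$ is a place of degree $\delta_i$ over $F'$.

By Riemann--Roch, for every large $n_i$ there is $y_i\in K$ whose
only pole is $v_i$, of order exactly $n_i$. Let $y=\sum_0^s y_i$ and
$x_k=1/y$. Then
$$b:=[K:F(x_1,\ldots,x_k)]=\sum_{i=0}^sn_i\delta_i.$$
We take $n_0$ non zero in $F$. By the choice of $n_1,\ldots,n_s$ we
can put $b$ in any given class of $\iota\Z/k\iota\Z$.

This extension is separable. Indeed the $dt_j$ are a basis of
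$\Omega_{X/F}$ near $p_0$. The derivation
$\theta=\sum t_j\partial/\partial t_j$ acts on
$\m_{p_0}^n/\m_{p_0}^{n+1}$ as multiplication by $n$. So
$\theta y/y$ has residue $-n_0\neq0$ at $v_0$, while $\theta x_j=0$
for $j<k$. As $dx_1,\ldots,dx_{k-1}$ are independent,
$dx_1,\ldots,dx_k$ is a basis of $\Omega_{K/F}$.

Now we arrange the class of $a$ modulo $b$. Let $R$ be the integral
closure of $F[x_1,\ldots,x_k]$ in $K$. Each $v_i$ is a prime divisor
of $\Spec R$ over $\{x_k=0\}$, of residue degree $\delta_i$. Fix
positive integers $l_1,\ldots,l_s$. By approximation in Krull rings,
\cite[Theorem 12.6]{Mat}, there is $z'\in K$ with $v_i(z')=-l_i$,
for $1\leq i\leq s$, and no other pole on $\Spec R$. Let $\eta\in R$
be a primitive element of $K/F(x_1,\ldots,x_k)$. The element
$z'+P\eta$ is primitive for all but finitely many
$P\in F[x_1,\ldots,x_k]$, so we may assume that $z'$ is primitive.

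Let $z=z'+x_1^n$, with $n$ large. At each divisor over the
hyperplane at infinity $\{x_0=0\}$ of $\P^k$, the function $z$ has
the same order as $x_1^n$. Write the minimal polynomial of
$z=u_1/u_0$ as a bihomogeneous form $G$ with coprime coefficients.
This is a presentation of $X$. By Gauss' lemma the divisor of $G_b$
is the push forward to $\P^k$ of the polar divisor of $z$. Thus, up
to a constant,
$$G_b=x_0^{nb}x_k^{\sum l_i\delta_i},\qquad
a=nb+\sum_{i=1}^sl_i\delta_i,$$
and $a$ can be put in any given class of $\iota\Z/b\Z$.

We keep one value of $b$ for each class, and for it one presentation
for each class of $a$. Given a multiple $d$ of $\iota$, take
$b\equiv d$ modulo $k\iota$ and then $a\equiv(d-b)/k$ modulo $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $d=k(a+bm)+b$ as in Lemma \ref{lem:degrees}. Only finitely
many types occur. So for large $d$ we have $m>a+b$, and $m/d$ is
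bounded below by a positive constant. Let $f=\sum_0^kx_j^m$ if $m$
is non zero in $F$, and $f=(\sum_0^kx_j)(\sum_0^kx_j^{m-1})$
otherwise. This form vanishes to order at most $2$ everywhere and
is prime to the monomial $G_b$. The forms $g$ of degree $m$ prime to
$fG_0$ fill a non empty open set $U$ of an affine space over $F$, of
dimension $\nu=\binom{m+k}{k}$.

Let $\mu$ be the largest of the numbers $(k+1)^k(a+3b)$. By Lemmas
\ref{lem:twist} and \ref{lem:NF}, as soon as $d>(k+2)\mu$ every
$D_g$ with $g\in U$ is a Cremona rigid model of $X$ of degree $d$.
Its equation is the norm, under $\psi$, of the equation of $X_g$.
So $g\mapsto D_g$ is a morphism $U\to|\O(d)|$ with finite fibres.
This proves ii), and it proves i) if $F$ is infinite.

Assume that $F$ has $q$ elements. There are at least $q^m/(2m)$
monic irreducible polynomials of degree $m$ over $F$. Hence at least
$q^{\nu-1}/(2m)$ forms $g$ restrict to a monic irreducible binary
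form on the line $x_2=\cdots=x_k=0$. These $g$ are irreducible over
$F$ and have degree $m>a$. So they lie in $U$, with at most one
exception, proportional to $f$. By Remark \ref{rem:linear} and Lemma
\ref{lem:twist}, at most $(k+1)b\,|\mathrm{PGL}_{k+2}(F)|$ of them
give the same Cremona class over $F$. This proves i) and iii).

The last assertion holds because rigid hypersurfaces of different
degrees are not Cremona equivalent.
\end{proof}

Neither the set of degrees nor the exponent $k$ can be improved.
For the exponent we adapt the classical argument that bounds
families of plane curves of given genus, \cite{Za}.

\begin{proposition}\label{pro:sharp}
Let $X$ be a variety of dimension $k\geq1$.
\begin{itemize}
\item[a)] The index of $X$ divides the degree of every hypersurface
birational to $X$ over $F$.
\item[b)] Let $F=\Fb$ have characteristic zero, and let $p_g$ be the
geometric genus of a smooth model of $X$. If all members of a
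locally closed set $B\subset|\O_{\P^{k+1}}(d)|$ are integral and
birational to $X$, then
$$\dim B\leq p_g+(k+2)\binom{d+k}{k}.$$
\end{itemize}
\end{proposition}

\begin{proof}
In a) we may assume that $F$ is infinite. A general line cuts a zero
cycle on the hypersurface, supported in an open set isomorphic to an
open set of the smooth locus of $X$. Its degree is that of the
hypersurface.

In b) we may assume that $B$ is smooth and irreducible. After
shrinking it, the universal hypersurface has a resolution
$\mathcal Y$, smooth over $B$, that resolves every member. Let
$D=\{P=0\}$ be a member, $Y\to D$ its resolution and $H$ the pull
back of a hyperplane. A tangent vector to $B$ at $D$ is a form
$\dot P$ of degree $d$, modulo $P$. Lift it locally to a vector
field on $\mathcal Y$ and differentiate the universal equation. In
affine coordinates $z_j$ of $\P^{k+1}$ we get
$\dot P=\sum\xi_j\,\partial P/\partial z_j$ on $Y$, with the $\xi_j$
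regular. The residue form
$$\omega=\pm\frac{dz_1\wedge\cdots\wedge\widehat{dz_j}\wedge\cdots
\wedge dz_{k+1}}{\partial P/\partial z_j}$$
generates $\omega_D=\O_D(d-k-2)$ on this chart, and $\dot P\omega$
is regular on $Y$. Therefore
$$\dim B\leq h^0(Y,K_Y+(k+2)H).$$
Let $D_1\subset\P^k$ be a general hyperplane section of $D$. Its
preimage $Y_1\subset Y$ is a resolution of $D_1$, and the direct
image of $\omega_{Y_1}$ is contained in
$\omega_{D_1}=\O_{D_1}(d-k-1)$. For $1\leq j\leq k+2$ restriction to
$Y_1$ gives
$$h^0(K_Y+jH)-h^0(K_Y+(j-1)H)\leq h^0(\O_{D_1}(d-k-2+j))
\leq\binom{d+k}k.$$
It remains to sum over $j$.
\end{proof}

\begin{remark}
In characteristic zero the number of moduli of Cremona classes of
degree $d$ models of $X$ has therefore exact order $d^k$. We do not
determine the leading constant. For comparison, the projections
given by the powers of a fixed ample line bundle depend on only
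$O(d)$ parameters.
\end{remark}

\section{General projections}
From now on $F$ is algebraically closed of characteristic zero. Let
$X\subset\P^N$ be a smooth variety of dimension $k$, with
$1\leq k<N$. A general choice of $k+2$ linear forms gives a finite
morphism $\pi:X\to\P^{k+1}$, birational onto a hypersurface of
degree $\deg X$. We call this hypersurface the general projection
of $X$.

\begin{theorem}\label{th:proj}
Let $k\geq1$.
\begin{itemize}
\item[i)] If $X\subset\P^N$ is a smooth $k$-fold with
$$\deg X>(k+1)(k+2)\,2^{\sqrt k+5k^{1/4}},$$
then its general projection is Cremona rigid.
\item[ii)] There is a smooth $k$-fold $X\subset\P^N$ with
$$\deg X>2^{\sqrt k-k^{1/4}-2}$$
whose general projection is Cremona equivalent to a hypersurface of
smaller degree.
\end{itemize}
\end{theorem}

For i) we have to bound the right hand side of (\ref{eq:mult}).
A bound of order $2^{\sqrt k}$ for the length of the fibres is
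stated by Ran, \cite{Ra}, for non degenerate $X$ with $N\geq2k+2$.
The length is only a lower bound for the multiplicity, and we do not
use that result. We combine the transversality argument of Mather,
\cite{Ma}, in the form given by Beheshti and Eisenbud, \cite{BE1},
\cite{BE2}, with integral dependence along arcs, as used in
equisingularity theory by Teissier, \cite{Te}, and Gaffney,
\cite{Ga}.

\begin{definition}
Let $\O=F[[z_1,\ldots,z_k]]$, with maximal ideal $\m$, and let the
entries of $g\in\O^{k+1}$ generate an $\m$-primary ideal $I$. An
\emph{arc} is a local $F$-homomorphism $\alpha:\O\to F[[t]]$ with
$\alpha(\m)\neq0$. For an ideal, or a submodule, $L$ we write
$\alpha L$ for the $F[[t]]$-module generated by its image. We set
\begin{align*}
T(g)&=I\O^{k+1}+\textstyle\sum_j\m\,\partial_jg,\\
\overline T(g)&=\{\f\in\O^{k+1}\ |\ \alpha(\f)\in\alpha T(g)
\mbox{ for every arc }\alpha\},\\
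Q(g)&=\O^{k+1}/(\overline T(g)+\textstyle\sum_j F\,\partial_jg).
\end{align*}
\end{definition}

Then $Q(g)$ is an $\O/I$-module, independent of the coordinates. It
is non zero, because $\overline T(g)\subset\m\O^{k+1}$ and there are
only $k$ partial derivatives.

\begin{lemma}\label{lem:global}
Let $\pi$ be general and let $y$ be any point of a standard affine
chart of $\P^{k+1}$. For $x\in\pi^{-1}(y)$ let $Q_x$ be the module
attached to the germ of $\pi-y$ at $x$. Then
$\sum_x\dim Q_x\leq k+1$.
\end{lemma}

\begin{proof}
Let $V$ be the space of linear forms on $\P^N$, and
$V^\circ\subset V^{k+1}$ the open set of tuples with finitely many
common zeros on $X$. For $S\subset V^\circ$ locally closed, let
$Z\subset X\times S$ be the universal zero scheme, with ideal $\I$,
and let $\M=\sqrt{\I}$. By resolution of singularities, generic
smoothness and Noetherian induction, $V^\circ$ is a finite union of
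smooth strata $S$ with the following properties:
\begin{itemize}
\item[-] $Z_{\rm red}$ is \'etale over $S$;
\item[-] there is a log resolution $W\to X\times S$ of $\I\M$, an
isomorphism outside $Z$, such that $W$ and all intersections of
components of the divisor over $Z$ are smooth over $S$.
\end{itemize}

\begin{claim}
Let $g\in S$, let $x\in X$ be a zero of $g$, and let $u\in V$ be non
zero at $x$. For every $\tau\in T_gS\subset V^{k+1}$ the class of
$\tau/u$ in $Q(g/u)$ is zero.
\end{claim}

\begin{proof}[Proof of the Claim]
Take coordinates $z_j$ centred at $x$. Since $Z_{\rm red}$ is
\'etale over $S$, there are local sections $\zeta_j$ of $\M$ that
restrict to $z_j$ on $X\times\{g\}$. Let
$c_j=-\partial_\tau\zeta_j(x,g)$.

An arc $\alpha$ at $x$ in $X\times\{g\}$ is not contained in $Z$, so
it lifts to $W$. Near the centre of the lift there is a vector field
$\theta$, tangent to all components of the divisor over $Z$, which
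lifts a vector field on $S$ with value $\tau$ at $g$. It preserves
the monomial ideals $\I\O_W$ and $\M\O_W$. Let $\xi_j\in F[[t]]$ be
the restriction of $\theta z_j$ to the lifted arc. We apply $\theta$
to the universal equations, divided by $u$, and to the $\zeta_j$.
The chain rule gives
$$\alpha(\tau/u)+\sum\xi_j\,\alpha(\partial_j(g/u))\in
(\alpha I)F[[t]]^{k+1},\qquad \xi_j-c_j\in\alpha\m.$$
The $c_j$ do not depend on $\alpha$. Hence
$\tau/u+\sum c_j\partial_j(g/u)\in\overline T(g/u)$.
\end{proof}

Let $\pi$ be given by $(u,s)\in V\times V^{k+1}$. By symmetry it is
enough to treat the chart $u\neq0$. For each stratum consider the
map
$$S\times\A^{k+1}\times V\to V\times V^{k+1},\qquad
(g,y,u)\mapsto(u,g+yu).$$
Since $(u,s)$ is general, the differential is surjective at every
point over it. Fix $y\in\A^{k+1}$ and let $S$ be a stratum containing
$g=s-yu$. Then
$$V^{k+1}=T_gS+uF^{k+1}.$$
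Let $R$ be the coordinate ring of $X\cap\{u\neq0\}$. The module
$Q=\bigoplus_xQ_x$ is a quotient of $R^{k+1}$. By the claim
$F^{k+1}$ and $(V/u)^{k+1}$ have the same image $Q_0$ in $Q$. So
$Q_0$ is stable under multiplication by $V/u$, which generates the
algebra $R$. As $Q_0$ contains generators of $Q$, we get $Q=Q_0$ and
$\dim Q\leq k+1$.
\end{proof}

\begin{lemma}\label{lem:local}
If $\dim Q(g)\leq k+1$, then $e(I)\leq2^{\sqrt k+5k^{1/4}}$.
\end{lemma}

\begin{proof}
After a linear change of the entries and a change of coordinates we
have $g=(g',z_{r+1},\ldots,z_k)$, with $g'\in\m^2\O^{r+1}$. If $r=0$
then $e(I)=1$, so let $r\geq1$. Let $R=F[[z_1,\ldots,z_r]]$, with
maximal ideal $\n$, and let $h\in R^{r+1}$ be the restriction of
$g'$ to $z_{r+1}=\cdots=z_k=0$. Consider the map
$$(\f',\f_{r+1},\ldots,\f_k)\mapsto\f'-\sum_{j>r}\f_j\partial_jg',$$
followed by this restriction. It kills $\partial_jg$ for $j>r$ and
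sends $\partial_jg$ to $\partial_jh$ for $j\leq r$. So it maps
$T(g)$ into $T(h)$ and $\overline T(g)$ into $\overline T(h)$, and
it induces a surjection $Q(g)\to Q(h)$. Testing on lines shows that
$\overline T(h)\subset\n^2R^{r+1}$. Let $\beta$ be the codimension
of this inclusion. Then $\dim Q(h)\geq(r+1)^2+\beta-r$, and hence
\begin{equation}\label{eq:budget}
r^2+\beta\leq k.
\end{equation}

Let $J\subset\n^2$ be the integral closure of the ideal $(h)$. It
consists of the $\f\in R$ with $\alpha(\f)\in\alpha(h)$ for all arcs
of $R$, and $e(I)=e((h))=e(J)$, see \cite{HS}. Let
$\ell=\dim\n^2/J$. Let $h_2$ be the quadratic part of $h$, and $s$
the dimension of its zero locus in $\A^r$.

\begin{claim}
We have $\beta\geq2\ell$ and $\beta\geq s^3/2$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\alpha$ be an arc, given by $z(t)$, with $\alpha\n=(t^w)$ and
$\alpha J=(t^a)$. We have
$$\sum_jt^{1-w}z_j'(t)\cdot t^w\alpha(\partial_jh)
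=t\frac{d}{dt}h(z(t))\in t^aF[[t]]^{r+1},$$
and one of the coefficients $t^{1-w}z_j'(t)$ is a unit. So
$\alpha T(h)$ is generated by $t^aF[[t]]^{r+1}$ and $r-1$ further
elements. Choose a surjection
$\lambda_\alpha:F[[t]]^{r+1}\to F[[t]]^2$ that kills these elements.
Since $R/J$ has finite length, finitely many arcs suffice to test
membership in $J$. For a general plane $E\subset F^{r+1}$ the
corresponding $\lambda_\alpha$ are all isomorphisms on
$F[[t]]\otimes E$. Then
$\overline T(h)\cap(\n^2\otimes E)\subset J\otimes E$, and
$\beta\geq2\ell$.

Assume that $s\geq1$ and let $C$ be a component of $\{h_2=0\}$ of
dimension $s$. For $v\in C\setminus\{0\}$ the entries of $h$ have
order at least $3$ on the arc $tv$. So the quadratic part $\f_2$ of
any $\f\in\overline T(h)$ has $\f_2(v)$ in the span of the
$\partial_jh_2(v)$. This span has dimension at most $r-s$. Choose
$E\subset F^{r+1}$ of dimension $s+1$ that meets it trivially for
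general $v\in C$. Then every $E$-valued quadratic form in
$\overline T(h)$ vanishes on $C$. By Noether normalisation the
quadratic forms restrict on $C$ to a space of dimension at least
$\binom{s+1}2$. Hence $\beta\geq(s+1)\binom{s+1}2\geq s^3/2$.
\end{proof}

Let $J_j$ be the degree $j$ part of the ideal of initial forms of
$J$, and $s_j$ the dimension of its zero locus in $\A^r$. The
sequence $s_j$ is non increasing and eventually zero, with $s_1=r$
and $s_2\leq s$. The codimensions of the $J_j$, for $j\geq2$, add up
to $\ell$. For $j\geq3$ the codimension of $J_j$ is at least
$\binom{s_j+j-1}j\geq s_j^3/6$. Thus the claim gives
$$\sum_{j\geq2}s_j^3\leq s^3+6\ell\leq5\beta.$$
Choose $s_{j-1}-s_j$ general elements of $J_j$ for each $j\geq2$.
These $r$ forms vanish simultaneously only at the origin. Lifting
them to $J$ we obtain
$$e(J)\leq\prod_{j\geq2}j^{s_{j-1}-s_j}
=2^r\prod_{j\geq2}(1+1/j)^{s_j}.$$
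Since $\sum_{j\geq2}j^{-3/2}<2$, H\"older's inequality gives
$\sum_{j\geq2}s_j/j\leq(20\beta)^{1/3}$. By (\ref{eq:budget}) we
have $r\leq\sqrt k-\beta/(2\sqrt k)$. Therefore
$$\log_2e(J)\leq r+\frac{(20\beta)^{1/3}}{\ln2}
\leq\sqrt k-\frac\beta{2\sqrt k}+4\beta^{1/3}.$$
The maximum of the last expression over $\beta\geq0$ is
$\sqrt k+(8/3)^{3/2}k^{1/4}$, and $(8/3)^{3/2}<5$.
\end{proof}

We turn to the examples. Classically an intersection of $c$ quadrics
that contains a $\P^{c-1}$ is rationalised by projecting from that
space. We need a $\P^{c-1}$ that is also orthogonal to the centre of
$\pi$. Diagonal quadrics with Vandermonde coefficients have one as
soon as $k$ is slightly larger than $c^2$.

\begin{proposition}\label{pro:quadrics}
Let $c\geq1$, $\sigma=\lceil\sqrt c\,\rceil$ and
$k\geq(c+\sigma)^2$. Fix distinct $a_0,\ldots,a_{k+c}\in F^*$ and
let $X\subset\P^{k+c}$ be defined by
$$q_i=\sum_ja_j^ix_j^2=0,\qquad 0\leq i<c.$$
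Then $X$ is a smooth $k$-fold of degree $2^c$, and its general
projection is Cremona equivalent to a hypersurface of smaller
degree.
\end{proposition}

\begin{proof}
Any $c$ columns of $(a_j^i)$ are independent. So a point of $X$ has
more than $c$ non zero coordinates, and the Jacobian matrix has rank
$c$ there. Thus $X$ is a smooth complete intersection, and it is
irreducible.

Let $L=F^{k+c+1}$, with the standard bilinear form, and let $A$ be
the diagonal matrix with entries $a_j$. Then
$q_i(v)=\langle v,A^iv\rangle$. Let $\Lambda\subset L$ be the
$(c-1)$-dimensional subspace from which we project, and let
$D=\pi(X)$.

\begin{claim}
There is a subspace $\Pi\subset L$ of dimension $c$ with
$\langle\Pi,A^i(\Pi+\Lambda)\rangle=0$ for $0\leq i<c$.
\end{claim}

\begin{proof}[Proof of the Claim]
It is enough to find $v_1,\ldots,v_\sigma$ such that the
$\sigma^2\geq c$ vectors $A^jv_l$, with $0\leq j<\sigma$, are
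independent and
\begin{align*}
\langle v_l,A^i\Lambda\rangle&=0\quad\mbox{for }0\leq i\leq c+\sigma-2,\\
\langle v_l,A^iv_{l'}\rangle&=0\quad\mbox{for }0\leq i\leq c+2\sigma-3
\mbox{ and }l'\leq l.
\end{align*}
Indeed any $c$-dimensional subspace of their span will do. Assume
that $v_1,\ldots,v_{l-1}$ have been found. We impose on $v_l$ at
most $(c+\sigma-1)(c-1)+\sigma(c+2\sigma-2)$ homogeneous equations.
Since $k\geq(c+\sigma)^2$, the solutions form a cone of dimension at
least $3c+3\sigma-\sigma^2$.

Independence fails only if $P(A)v_l$ lies in the span of the
previous vectors, for some non zero polynomial $P$ of degree less
than $\sigma$. These $P$ form a $\P^{\sigma-1}$, the kernel of
$P(A)$ has dimension at most $\sigma-1$, and that span has dimension
at most $\sigma(\sigma-1)$. So the vectors to be avoided form a set
of dimension at most $\sigma^2+\sigma-2$. From
$c\geq(\sigma-1)^2+1$ we get
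$$(3c+3\sigma-\sigma^2)-(\sigma^2+\sigma-2)\geq\sigma^2-4\sigma+8>0,$$
and $v_l$ exists.
\end{proof}

The variety $X$ contains $\P(\Pi)$ and misses $\P(\Lambda)$. So we
may write $L=\Lambda\oplus\Pi\oplus L'$, with coordinates $(y,z,x)$,
and $\pi$ forgets $y$. By the claim the vector $q=(q_i)$ satisfies
$$q(y,z,x)=q(y,0,x)+M(x)z,$$
where $M$ is a $c\times c$ matrix of linear forms in $x$.

We have $\det M\neq0$. Otherwise choose $x^0$ where the rank of $M$
is maximal, a non zero $z$ with $M(x^0)z=0$, and a non zero row
$\lambda$ with $\lambda M(x^0)=0$. Maximality of the rank forces
$\lambda M(x)z=0$ for all $x$. Then the quadric $\lambda q$ is
singular at $(0,z,0)\in X$, against the rank of the Jacobian matrix.

Fix a non zero linear form $l(x)$ and set $w=q(0,z,x)/l(x)$. The map
$(y,z,x)\mapsto(y,w,x)$ is an automorphism of the open set
$U=\{l\det M\neq0\}\subset\P^{k+c}$. It lies over the Cremona
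transformation
$$\Phi:\P^{k+1}\rat\P^{k+1},\qquad(z,x)\mapsto(w,x).$$
Solving $q(0,z,x)=0$ for $z$ shows that $X$ meets $U$. Let $X'$ be
the closure of the image of $X\cap U$. On $U$ it is cut out by the
$c$ quadrics
$$q(y,0,x)-q(0,0,x)+l(x)w=0,$$
so it is a component of their zero locus in $\P^{k+c}$. These
quadrics also vanish on the linear space $\{y=0,\ l(x)=0\}$, which
has dimension $k$ and misses $U$. Hence their zero locus has a
second component. The degrees of all components add up to at most
$2^c$, \cite[Example 12.3.1]{Fu}, so $\deg X'<2^c$. The hypersurface
$\Phi_*D$ is a linear projection of $X'$. Therefore
$\deg\Phi_*D<2^c=\deg D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proj}]
By Lemma \ref{lem:global} a fibre of $\pi$ has at most $k+1$ points,
and Lemma \ref{lem:local} applies at each of them. Then
(\ref{eq:mult}) gives
$\mult\pi(X)\leq(k+1)2^{\sqrt k+5k^{1/4}}$, and i) follows from
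Lemma \ref{lem:NF}.

For ii) let $c=\lfloor\sqrt k-k^{1/4}\rfloor-1$, so that
$c>\sqrt k-k^{1/4}-2$. If $c\geq1$ then
$c+\lceil\sqrt c\,\rceil\leq\sqrt k$, and Proposition
\ref{pro:quadrics} applies. If $c\leq0$ we take a smooth quadric,
which is Cremona equivalent to a hyperplane.
\end{proof}

\begin{remark}
For $c=19$ and $k=576$ Proposition \ref{pro:quadrics} gives a non
minimal general projection of degree $2^{19}>577\cdot578$. So the
threshold $(k+1)(k+2)$, valid for $k\leq14$, does not extend to all
dimensions, and by Theorem \ref{th:proj} no polynomial in $k$ can
replace it. We do not know the true size of the error term
$O(k^{1/4})$ in the exponent.
\end{remark}

\begin{thebibliography}{MP2}

\bibitem[BE1]{BE1} R. Beheshti, D. Eisenbud, \emph{Fibers of generic
projections}, Compos. Math. \textbf{146} (2010), 435--456.

\bibitem[BE2]{BE2} R. Beheshti, D. Eisenbud, \emph{Fibers of
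projections and submodules of deformations}, in Current developments
in algebraic geometry, MSRI Publ. \textbf{59}; arXiv:0911.3924.

\bibitem[CC]{CC} A. Calabri, C. Ciliberto, \emph{Birational
classification of curves on rational surfaces}, Nagoya Math. J.
\textbf{199} (2010), 43--93.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second
edition, Springer, 1998.

\bibitem[Ga]{Ga} T. Gaffney, \emph{Integral closure of modules and
Whitney equisingularity}, Invent. Math. \textbf{107} (1992),
301--322.

\bibitem[HS]{HS} C. Huneke, I. Swanson, \emph{Integral closure of
ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic
geometry II}, Springer, 2004.

\bibitem[Ma]{Ma} J. Mather, \emph{Generic projections}, Ann. of
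Math. \textbf{98} (1973), 226--245.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory},
Cambridge University Press, 1986.

\bibitem[Me1]{Me1} M. Mella, \emph{Equivalent birational embeddings
III: cones}, arXiv:1407.8075.

\bibitem[Me2]{Me2} M. Mella, \emph{Equivalent birational embedding
IV: reduced varieties}, arXiv:2203.15645.

\bibitem[Me3]{Me3} M. Mella, \emph{Cremona equivalence and log
Kodaira dimension}, arXiv:2509.02277.

\bibitem[MP1]{MP1} M. Mella, E. Polastri, \emph{Equivalent
birational embeddings}, Bull. Lond. Math. Soc. \textbf{41} (2009),
89--93.

\bibitem[MP2]{MP2} M. Mella, E. Polastri, \emph{Equivalent
birational embeddings II: divisors}, Math. Z. \textbf{270} (2012),
1141--1161; arXiv:0906.4859.

\bibitem[Ra]{Ra} Z. Ran, \emph{On the size and local equations of
fibres of general projections}, arXiv:2205.06751.

\bibitem[Te]{Te} B. Teissier, \emph{Cycles \'evanescents, sections
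planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973),
285--362.

\bibitem[Za]{Za} O. Zariski, \emph{Dimension-theoretic
characterization of maximal irreducible algebraic systems of plane
nodal curves of a given order $n$ and with a given number $d$ of
nodes}, Amer. J. Math. \textbf{104} (1982), 209--226.

\bibitem[ZS]{ZS} O. Zariski, P. Samuel, \emph{Commutative algebra
II}, Van Nostrand, 1960.

\end{thebibliography}
\end{document}
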